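\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\O{{\cal O}}
\def\K{{\cal K}}
\def\F{{\cal F}}
\def\Irr{{\rm Irr}}
\def\End{{\rm End}}
\def\Aut{{\rm Aut}}
\def\Br{{\rm Br}}
\def\im{{\rm Im}\,}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\begin{center}{\large\bf Blocks whose defect group is the direct product\\ of a dihedral group and an abelian group}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract} We consider $2$-blocks with trivial inertial quotient and defect group $D_{2^n}\times C$, where $n\geq 3$ and $C$ is abelian. We prove that two such blocks are derived equivalent over a complete discrete valuation ring of characteristic $0$ if and only if their fusion systems are isomorphic, and we give an explicit list containing all their Morita equivalence classes. In particular, the blocks with defect group $D_{2^n}\times \mathbb Z_{2^m}$, where $m\geq 1$, form exactly four derived equivalence classes and at most nine Morita equivalence classes. The classification of finite simple groups is not used.

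\bigskip\noindent{\bf Keywords}: Finite groups; blocks; derived equivalences; Morita equivalences; fusion systems

\bigskip\bigskip\noindent{\bf 1. Introduction}

\bigskip Throughout, $\O$ is a complete discrete valuation ring whose residue field $k$ is algebraically closed of characteristic $2$. Its fraction field $\K$ has characteristic $0$ and is large enough for the finite groups below.

Brou\'e's conjecture \cite{B} predicts that the derived category of a block with abelian defect group is determined by local data. Wu, Zhang and Zhou \cite{WZZ} and Eaton and Livesey \cite{EL} classified the $2$-blocks with abelian defect groups of rank $3$ up to Morita equivalence, and so verified the conjecture for them. Rank $4$ is treated in \cite{EL4}, and a family of arbitrary rank in \cite{ZZ26}. A proof of Donovan's finiteness conjecture has been announced in \cite{OA}; we do not use it. For non-abelian defect groups, explicit lists are known mainly for tame blocks (see \cite{Er}, \cite{L1}, \cite{H1}, \cite{Ei} and \cite{EEKLS}) and for some controlled blocks (see \cite{G}).

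Here we treat a family of wild blocks which are in general not controlled. Let $D_{2^n}$ be the dihedral group of order $2^n\geq 8$. Sambale \cite{S} computed the numbers of characters of the blocks with defect group $D_{2^n}\times\mathbb Z_{2^m}$. He also pointed out that the principal block of $S_6$ is of this kind, although its fusion system does not split off the cyclic factor.

\bigskip\noindent{\bf Theorem.}\quad {\it Let $P=D_{2^n}\times C$, where $n\geq 3$ and $C$ is an abelian $2$-group. Two block algebras over $\O$ with defect group $P$ and trivial inertial quotient are derived equivalent if and only if their fusion systems are isomorphic.}

\bigskip The proof also describes the algebras. In Section 4 we lift five of Erdmann's algebras of dihedral type to $\O$-orders $\Lambda_{2A}$, $\Lambda_{2B}$, $\Lambda_{3A}$, $\Lambda_{3B}$ and $\Lambda_{3K}$, which depend only on $n$. Let $\Lambda$ be one of the last three. It has exactly two pairs of irreducible characters whose sum or difference is a virtual projective character. Choose one character from each pair. Let $v\in Z(\K\otimes_\O\Lambda)$ act as $1+2^{n-1}$ on these two characters and as $1$ on all the others. Then $v^2\in Z(\Lambda)$. For a homomorphism $\eta:C\to\{\pm1\}$ we define $\Lambda^\eta[C]=\bigoplus_{x\in C}\Lambda\hat x$, where the elements $\hat x$ are central and
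$$\hat x\hat y=\begin{cases}v^2\,\widehat{xy}&\mbox{if }\eta(x)=\eta(y)=-1,\\ \widehat{xy}&\mbox{otherwise.}\end{cases}$$
Up to isomorphism this algebra does not depend on the choice of the two characters. For $\eta=1$ it is $\Lambda\otimes_\O\O C$.

\bigskip\noindent{\bf Corollary.}\quad {\it A block algebra as in the Theorem is Morita equivalent to $\O P$, to $\Lambda_{2A}\otimes_\O\O C$, to $\Lambda_{2B}\otimes_\O\O C$, or to $\Lambda^\eta[C]$ for some $\eta$ and some $\Lambda\in\{\Lambda_{3A},\Lambda_{3B},\Lambda_{3K}\}$. The block algebras with defect group $D_{2^n}\times\mathbb Z_{2^m}$, where $m\geq1$, form exactly four derived equivalence classes, and each of them is Morita equivalent to exactly one of nine algebras in this list.}

\bigskip We do not decide whether every algebra in the list occurs. All of them occur as principal blocks (see 6.3), except possibly $\Lambda_{3K}^\eta[C]$ with $\eta\neq1$ and, when $n\geq4$, the algebras built from $\Lambda_{3B}$. For example, there are eight or nine Morita equivalence classes of blocks with defect group $D_8\times\mathbb Z_2$.

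We grade a source algebra by $C$, using Puig's hyperfocal subalgebra. In Sections 3 and 4 we identify the $1$-component by means of a stable equivalence. Stable equivalences were used in a similar way for principal blocks with dihedral defect groups in \cite{KL}, and for hyperfocal subalgebras with abelian hyperfocal subgroups in \cite{HZZ}. In Section 5 we construct central units in the other components. The idea of obtaining such units from the $\ast$-construction of Brou\'e and Puig is taken from \cite{WZZ} and \cite{EL}. In contrast to the situation there, our units cannot all be chosen of finite order when $\eta\neq1$.

\bigskip\bigskip\noindent{\bf 2. Preliminaries}

\bigskip In this section we fix the notation and describe the fusion systems. We use the language of pointed groups as in \cite{T}. Brauer quotients are written $A(Q)$, and $A(u)$ means $A(\la u\ra)$. Character values are also regarded as complex numbers.

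\medskip\noindent{\bf 2.1.}\quad Set $N=2^{n-2}$, an even integer. Let $D=\la s,t\ra$, where $s$ and $t$ are involutions and $r=st$ has order $2N$. Set $z=r^N$, $V_1=\la z,s\ra$ and $V_2=\la z,t\ra$. Let $\epsilon_s$ and $\epsilon_t$ be the linear characters of $D$ with $\epsilon_s(s)=\epsilon_t(t)=-1$ and $\epsilon_s(t)=\epsilon_t(s)=1$, and set $\epsilon=\epsilon_s\epsilon_t$. Let $\rho$ be the irreducible character with $\rho(r^j)=2\cos(\pi j/N)$. Characters of $D$ and of $C$ are inflated to $P=D\times C$.

Let $b$ be a block of a finite group $G$ with maximal Brauer pair $(P,e_P)$, fusion system $\F$ and trivial inertial quotient. We write $(Q,e_Q)$ and $(u,e_u)$ for the Brauer pairs and Brauer elements contained in $(P,e_P)$. For cyclic $C$, the next lemma is essentially contained in \cite[Section 2]{S}.

\bigskip\noindent{\bf Lemma 2.2.}\quad {\it We can choose $s$, $t$ and $C$ so that one of the following holds.

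\smallskip\noindent{\bf Case $\ell=1$.} The block $b$ is nilpotent.

\smallskip\noindent{\bf Case $\ell=2$.} $\F$ is generated by ${\rm Inn}(P)$ and an automorphism $\alpha_1$ of $V_1\times C$ of order $3$ which stabilizes $V_1$ and centralizes $C$. In this case we set $\eta=1$.

\smallskip\noindent{\bf Case $\ell=3$.} $\F$ is generated by ${\rm Inn}(P)$, such an $\alpha_1$, and an automorphism $\alpha_2$ of $V_2\times C$ of order $3$ which stabilizes $V_2$. There is a homomorphism $\eta:C\to\{\pm1\}$ such that $\alpha_2$ fixes $x\in C$ if $\eta(x)=1$, and fixes $zx$ if $\eta(x)=-1$.}

\medskip\noindent{\it Proof.}\quad For an essential subgroup $Q$, let $H$ be the normal closure of $\Aut_P(Q)$ in $\Aut_\F(Q)$. It is not a $2$-group. By Alperin's fusion theorem and the Frattini argument, $\F$ is generated by ${\rm Inn}(P)$ and these groups $H$. We have $Q=Q_0\times C$, where $Q_0$ is $\la r\ra$, a non-abelian dihedral group or a four-group.

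If $Q_0=\la r\ra$, then $H$ centralizes $\Omega_1(Q)$, and so it is a $2$-group. Suppose that $Q_0$ is non-abelian. Then $H$ centralizes $Z(Q)$. Automorphisms of $Q$ of odd order act trivially on the dihedral group $Q/Z(Q)$: when this group has order $4$, exactly one of its cosets has squares outside $\Phi(Z(Q))$. So $H$ is again a $2$-group.

Hence $Q_0$ is a four-group, and $\Aut_P(Q)=\la\tau\ra$ is a Sylow $2$-subgroup of $H$ of order $2$, with $[Q,\tau]=\la z\ra$. Let $\tau'\neq\tau$ be a conjugate of $\tau$, with $[Q,\tau']=\la z'\ra$. Then $\tau\tau'$ has odd order and acts faithfully on $\la z,z'\ra$. So $\la\tau,\tau'\ra\cong S_3$ and $\tau(z')=zz'$. If $\tau''$ is a third conjugate, with $[Q,\tau'']=\la z''\ra$, then $[Q,\tau'\tau''\tau']=\la z'z''\ra$ is fixed by $\tau$, which forces $\tau'\tau''\tau'=\tau$. Thus $H\cong S_3$ and $Q=\la z,z'\ra\times C_Q(H)$, where $C_Q(H)$ is a complement to $\la z\ra$ in $Z(P)$.

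Up to conjugacy $Q$ is $V_1\times C$ or $V_2\times C$. Multiplying $s$ and $t$ by suitable elements of $\Omega_1(C)$, we may assume that $\la z,z'\ra=V_i$ whenever $V_i\times C$ is essential. This does not change $r^2$. Finally, two complements to $\la z\ra$ in $Z(P)$ differ by a homomorphism into $\la z\ra$.

\medskip\noindent{\bf 2.3.}\quad Until 6.2 we assume that $\ell\geq2$. For $x\in C$, let ${\cal R}_x$ consist of the elements $r^jx$ with $0\leq j\leq N$, together with $tx$ if $\ell=2$. By Lemma 2.2, the union of the sets ${\cal R}_x$ is a set of representatives of the $\F$-classes of $P$, and every $\F$-class lies in one coset of $D$. Moreover, $e_u$ is nilpotent for $u=r^jx$ with $0<j<N$, for $u=tx$ when $\ell=2$, and for $u=zx$ with $\eta(x)=1$.

\medskip\noindent{\bf 2.4.}\quad Choose a prime $q\equiv3\pmod 4$ such that $D$ is a Sylow $2$-subgroup of
$$L={\rm PGL}_2(q)\ \mbox{ if }\ell=2,\qquad L={\rm PSL}_2(q)\ \mbox{ if }\ell=3.$$
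When $\ell=2$ we take $s$ in ${\rm PSL}_2(q)$. The morphisms in $\F$ between subgroups of $D$ are then exactly those induced by $L$. Centralizers of involutions in $L$ are dihedral, and four-subgroups of $L$ are self-centralizing. Let $B_0$ be the principal block algebra of $\O L$.

Set $I=\{0^+,0^-,1,\ldots,N-1,N^+,N^-\}$. In $\K^I$ we consider the pairwise orthogonal vectors
$$a=(1,-1;\,0,\ldots,0;\,0,0),\qquad a'=(0,0;\,0,\ldots,0;\,1,-1),$$
$$w_j=\Big(1,1;\ \big(2\cos(\pi jh/N)\big)_{0<h<N};\ (-1)^j,(-1)^j\Big),\qquad 0\leq j\leq N.$$
By the character table of $L$, the irreducible characters of $B_0$, taken with suitable signs, can be labelled $\psi_i$, $i\in I$, so that
$$(\psi_i(r^j))_i=w_j\ \mbox{ for }0<j\leq N,\qquad (\psi_i(t))_i=a-a'\ \mbox{ if }\ell=2.\leqno 2.4.1$$
Here $\psi_{0^+}=1$, $-\psi_{0^-}$ is the Steinberg character, and $-\psi_h$ has degree $q-1$ for $0<h<N$.

\medskip\noindent{\bf 2.5.}\quad Let $A$ be a source algebra of $b$ associated with $(P,e_P)$. The hyperfocal subgroup of $\F$ lies in $D$. So by \cite[Theorem 1.8]{P2} there is a $P$-stable unitary subalgebra $A_1$, containing the image of $D$, such that
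$$A=\bigoplus_{x\in C}A_1x.$$
Let $Q\leq P$. Since $C$ centralizes $Q$, the algebras $A^Q$ and $A(Q)$ are crossed products of $C$ over $A_1^Q$ and $A_1(Q)$. By Green's indecomposability theorem, primitive idempotents of $A_1^Q$ remain primitive in $A^Q$.

For an $\F$-stable generalized character $\mu$ of $P$ and $\chi\in\Irr(G,b)$, the class function $\mu\ast\chi$ is obtained by multiplying the $(u,e_u)$-component $\chi^{(u)}$ of $\chi$ by $\mu(u)$, for each $u$. It is a generalized character \cite{BP}.

\bigskip\noindent{\bf Lemma 2.6.}\quad {\it The group $\Irr(C)$ acts freely on $\Irr(G,b)$ by the $\ast$-construction, and restriction identifies its orbits with the irreducible characters of $A_1$. The algebra $A_1$ is symmetric and indecomposable.}

\medskip\noindent{\it Proof.}\quad Each $\lambda\in\Irr(C)$ defines an automorphism of $A$, acting on $A_1x$ as $\lambda(x)$. The generalized decomposition numbers of $\chi$ are the values $\chi(uj)$, where $u\in P$ and $j$ lies in a local point of $\la u\ra$ on $A$ (see \cite[\S 43]{T}). We may take $j$ in $A_1$. So the automorphism sends $\chi$ to $\lambda\ast\chi$. Since $C\leq Z(P)$, we have $\chi^{(x)}\neq0$ for all $x\in C$ by \cite[\S4]{Br}. Hence the action is free, and Clifford theory gives the assertion on restriction.

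The symmetrizing form $\sum_\chi\chi(1)\chi/|G|$ of $A$ is invariant under $\Irr(C)$. It therefore vanishes on $A_1x$ for $x\neq1$, and restricts to a symmetrizing form of $A_1$. Finally, $P$ permutes the blocks of $A_1$, while $1_A$ is primitive in $A^P$ and is not a relative trace from a proper subgroup. So $A_1$ has only one block.

\bigskip\bigskip\noindent{\bf 3. A stable equivalence}

\bigskip In this section we prove that $A_1$ and $B_0$ are stably equivalent of Morita type (see Proposition 3.4).

\medskip\noindent{\bf 3.1.}\quad The algebra $A(z)$ is a source algebra of the nilpotent block $e_z$. By \cite{P1} it is isomorphic to $\End_k(V)\otimes_k kP$, where $V$ is an indecomposable endopermutation $k(P/\la z\ra)$-module of maximal vertex. Lift the dual of $V$ to an endopermutation $\O P$-lattice $W$ (see \cite{LT}).

The indecomposable summand with vertex $V_i$ of the restriction of $W$ to $V_i$ has the form $\Omega^{h}(\O)\otimes\lambda_i$, with $\lambda_i\in\Irr(V_i)$. The character $\lambda_i$ is stable under $N_D(V_i)$, so $\lambda_i(z)=1$. After tensoring $W$ with one of $1,\epsilon_s,\epsilon_t,\epsilon$, we may assume that $\lambda_1$ and $\lambda_2$ are trivial. Then, by Lemma 2.2, for every $Q\leq D$ and every $\varphi:Q\to D$ in $\F$, the lattices ${\rm Res}_Q(W)$ and ${\rm Res}_\varphi(W)$ have isomorphic summands with vertex $Q$.

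Set $\tilde A=\End_\O(W)\otimes_\O A$, with the diagonal interior $P$-algebra structure, and
$$\Lambda=\End_\O(W)\otimes_\O A_1.$$
The remarks in 2.5 apply to $\tilde A=\bigoplus_x\Lambda x$. The $\O(D\times D)$-module $A_1$ is a permutation module whose stabilizers are graphs of morphisms in $\F$. By our choice of $W$, the same is true of $\Lambda$.

Let ${\cal U}=\{z\}$ if $\ell=3$, and ${\cal U}=\{z,t\}$ if $\ell=2$. This set represents the classes of involutions of $L$. Let ${\cal Q}$ be the set of subgroups $Q$ with $u\in Q\leq C_D(u)$ for some $u\in{\cal U}$. For $Q\in{\cal Q}$ the block $e_Q$ is nilpotent.

\bigskip\noindent{\bf Lemma 3.2.}\quad {\it Every $Q\in{\cal Q}$ has a unique local point $\delta_Q$ on $\Lambda$. If $u\in{\cal U}$, $R=C_D(u)$ and $f\in\delta_R$, then $\dim_k(f\Lambda f)(u)=|R|$.}

\medskip\noindent{\it Proof.}\quad Since $e_Q$ is nilpotent, $\tilde A(Q)$ has only one simple module. So the local points of $Q$ on $\Lambda$ form a single $C$-orbit.

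By \cite{P1}, an interior $(R\times C)$-algebra of the form $\End_k(U)\otimes_k k(R\times C)$ embeds into $\tilde A(u)$, where $U$ is an endopermutation module of odd dimension on which $u$ acts trivially. If $u=z$, then $U=V^*\otimes_k V$ has a trivial $kP$-summand. If $u=t$, then $U$ has a trivial $kR$-summand, because $|R/\la t\ra|=2$. As $R$ has only one local point on $\tilde A(u)$, we obtain
$$(f\tilde Af)(u)\cong k(R\times C)\leqno 3.2.1$$
for every $f$ in a local point of $R$ on $\Lambda$. In the same way, $(f_0\tilde Af_0)(z)\cong kP$ for $f_0$ in a local point of $P$ on $\Lambda$.

These algebras are local. Hence, for $z\in Q\leq D$, exactly one local point of $Q$ on $\Lambda$ occurs in $f_0$. It is $C$-stable, and so it is the only local point of $Q$. If $\ell=2$, then by 3.2.1 exactly one local point of $\la t\ra$ occurs in the $C$-stable point $\delta_{V_2}$, and we conclude in the same way. Finally, since $\delta_R$ is $C$-stable, the algebra 3.2.1 is a crossed product of $C$ over $(f\Lambda f)(u)$.

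\bigskip\noindent{\bf Lemma 3.3.}\quad {\it Let $X=\Lambda\otimes_{\O D}B_0$ and $Q\in{\cal Q}$. An indecomposable summand of the $(\Lambda,\O Q)$-bimodule $X$ is either projective relative to a proper subgroup of $Q$, or isomorphic to $\Lambda j$ with $j\in\delta_Q$.}

\medskip\noindent{\it Proof.}\quad Consider a summand which is not of the first kind. By Mackey's formula it is a summand of $\Lambda_\varphi$, where $Q$ acts on the right through a morphism $\varphi:Q\to D$ in $\F$. So it is a summand of $W\otimes W'\otimes(A_1j')_\varphi$, where $W'$ is a summand of ${\rm Res}_\varphi(W^*)$ with vertex $Q$, and $j'$ lies in a local point of $\varphi(Q)$ on $A_1$. By 3.1, $W'$ is a summand of ${\rm Res}_Q(W^*)$.

The map $\varphi$ is induced by an element of $G$ which sends $(Q,e_Q)$ to $(\varphi(Q),e_{\varphi(Q)})$. Only one local point of $Q$ on $\O G$ is associated with $e_Q$, and it meets $A$. Hence $(Aj')_\varphi$ is a summand of the $(A,\O Q)$-bimodule $A$. As an $(A_1,\O Q)$-bimodule, $A$ is a sum of copies of $A_1$. Therefore $(A_1j')_\varphi$ is a summand of $A_1$. So our summand is a summand of the $(\Lambda,\O Q)$-bimodule $\Lambda$, and Lemma 3.2 applies.

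\bigskip Since $\O D$ is a bimodule summand of $B_0$, the $(\Lambda,B_0)$-bimodule $X$ has an indecomposable summand $Y$ whose restriction to $D$ has a summand $\Lambda f$ with $f\in\delta_D$. It is projective on both sides.

\bigskip\noindent{\bf Proposition 3.4.}\quad {\it The bimodule $Y$ induces a stable equivalence of Morita type between $\Lambda$ and $B_0$.}

\medskip\noindent{\it Proof.}\quad The algebra $E=\End_\Lambda(Y)^{\rm op}\cong Y^*\otimes_\Lambda Y$ is a primitive interior $L$-algebra with defect group $D$. By 3.1 it is a $2$-permutation $\O(L\times L)$-module, and the vertices of its summands are conjugate to subgroups of $\Delta(D)$. By Lemma 3.3, each $Q\in{\cal Q}$ has a unique local point on $E$. Denote its multiplicity module by $M_Q$.

Let $u\in{\cal U}$, $R=C_D(u)$ and $u\in Q<R$. We claim that no point of $R$ on $E$ has defect group $Q$. The group $O=O_{2'}(C_L(Q))$ acts trivially on $E(Q)$, by Brauer's third main theorem. The group $N_L(Q)/QO$ has Sylow $2$-subgroup $N_R(Q)/Q$, and it is either a $2$-group or $S_3$. Hence, if $M_Q$ has a non-zero free summand over $N_R(Q)/Q$, it has a non-zero projective summand over $N_L(Q)/Q$. By the Puig correspondence \cite[Theorem 19.1]{T}, applied to $R$ and to $L$, a point of $R$ with defect group $Q$ would give a point of $L$ with defect group $Q$. This proves the claim.

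For $u=z$, the module $M_D$ has dimension $1$, because $N_L(D)=D$. So the claim gives $E(z)\cong(f\Lambda f)(z)$ with $f\in\delta_D$, and this algebra has dimension $|D|$. It is free as a left $kD$-module, and $B_0(z)\cong kD$. Hence the structural map $B_0(z)\to E(z)$ is an isomorphism. In particular $E(V_2)$ is local, so $M_{V_2}$ has dimension $1$. When $\ell=2$, the same argument now shows that $B_0(t)\to E(t)$ is an isomorphism.

Thus $B_0\to E$ induces isomorphisms on the Brauer quotients at all subgroups of order $2$ of $L\times L$, and hence at all non-trivial $2$-subgroups. Such a map of $2$-permutation modules is an isomorphism up to projective summands (see \cite[Section 5]{Ro}). So the functor $\Phi=Y\otimes_{B_0}-$ is fully faithful on the stable categories over $k$.

The functor $\Psi=Y^*\otimes_\Lambda-$ is both left and right adjoint to $\Phi$. Therefore the stable category of $k\otimes_\O\Lambda$ is the orthogonal direct sum of the image of $\Phi$ and the kernel of $\Psi$. Each simple module lies in one of the two parts, and there are no extensions between them. As $\Lambda$ is indecomposable, all simple modules lie in the image of $\Phi$. The cone of the counit $Y\otimes_{B_0}Y^*\to\Lambda$ is then projective on both sides and sends every simple module to a projective module. Hence it is a projective bimodule.

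\bigskip\bigskip\noindent{\bf 4. Orders of dihedral type}

\bigskip In this section we determine $\Lambda$ up to Morita equivalence. A bar denotes reduction to $k$.

\medskip\noindent{\bf 4.1.}\quad The algebras of dihedral type are classified up to Morita equivalence in \cite{Er}, up to derived equivalence in \cite{H2}, and up to stable equivalence of Morita type in \cite{ZZ}. We need the following consequence. An indecomposable symmetric $k$-algebra which is stably equivalent of Morita type to $\bar B_0$ is Morita equivalent to one of
$$D(2A)^N(0),\quad D(2B)^{1,N}(0)\qquad\mbox{if }\ell=2,$$
$$D(3A)_1^N,\quad D(3B)_1^{1,N},\quad D(3K)^{1,1,N}\qquad\mbox{if }\ell=3.$$
The last algebra in each line is the basic algebra of $\bar B_0$. Each algebra in a line is the endomorphism algebra of a two-term tilting complex over the corresponding $\bar B_0$ (see \cite{L1} and \cite{H1}). We fix such complexes. By \cite{R} they lift uniquely to tilting complexes over $B_0$. We define $\Lambda_{2A}$, $\Lambda_{2B}$, $\Lambda_{3A}$, $\Lambda_{3B}$ and $\Lambda_{3K}$ as the endomorphism algebras of the lifts. Their Cartan matrices are pairwise different.

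We also recall from \cite{Er} that the Cartan determinant of $\bar B_0$ is $2^n$. Let $H$ be the radical modulo the socle of the projective cover of the trivial $kL$-module. If $\ell=3$, then $H$ is the direct sum of the two non-trivial simple $\bar B_0$-modules. If $\ell=2$, then $H=U\oplus U^*$, where $U$ is uniserial of length $2$, with top $k$ and with socle the non-trivial simple $\bar B_0$-module.

\bigskip\noindent{\bf Lemma 4.2.}\quad {\it Let $\Gamma$ be a symmetric $\O$-algebra with $\bar\Gamma\cong\bar B_0$. Any stable equivalence of Morita type from $\Gamma$ to $B_0$, followed by tensoring with a suitable endotrivial $\O L$-lattice, is induced by a Morita equivalence.}

\medskip\noindent{\it Proof.}\quad Reduction gives a stable self-equivalence $\Phi$ of $\bar B_0$. We first show that $S=\Phi(k)$ is endotrivial. The dimension modulo $2^n$ identifies the Grothendieck group of the stable category of $\bar B_0$ with $\mathbb Z_{2^n}$. So $S$ has odd dimension, and $S^*\otimes_kS\cong k\oplus S'$. Since $\Phi$ preserves Tate Ext groups, $S'$ has no Tate cohomology. Centralizers of involutions in $L$ are $2$-nilpotent. By Benson's theorem \cite{Be}, this implies that the component of $S'$ in the principal block is projective.

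Let $S''$ be the sum of the other components of $S'$, and let $u$ be an involution. By Nagao's theorem, the restriction of $S$ to $C_L(u)$ lies in the principal block, up to summands which are free over $\la u\ra$. As $C_L(u)$ is $2$-nilpotent, the same holds for $S^*\otimes_kS$. Nagao's theorem applied to $S''$ now shows that $S''$ is free over $\la u\ra$. Non-principal blocks of $L$ have cyclic defect groups, so $S''$ is projective. Hence $S$ is endotrivial.

By \cite{LMS}, $S$ lifts to an endotrivial lattice. After tensoring with its dual, we may assume that $\Phi(k)\cong k$. Then $\Phi$ preserves the almost split sequence starting at $\Omega(k)$, so $\Phi(H)\cong H$. If $\ell=3$, this says that $\Phi$ permutes the simple modules. If $\ell=2$, the space of stable homomorphisms from $U$ to $k$ has dimension $1$, and there are none from $U^*$ to $k$. So $\Phi$ fixes $U$ and the kernel of $U\to k$, and again it permutes the simple modules. By \cite[Theorem 2.1]{L2}, a stable equivalence of Morita type with this property is induced by a Morita equivalence.

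\bigskip\noindent{\bf Proposition 4.3.}\quad {\it The algebra $\Lambda$ is derived equivalent to $B_0$, and Morita equivalent to one of the orders in 4.1. Moreover, there are $\chi_i\in\pm\Irr(G,b)$, $i\in I$, representing the $\Irr(C)$-orbits, with the following property. For $1\neq u\in{\cal R}_1$, the column $(d^u_{\chi_i})_i$ of generalized decomposition numbers is a non-zero multiple of $(\psi_i(u))_i$.}

\medskip\noindent{\it Proof.}\quad By Proposition 3.4, $\bar\Lambda$ is Morita equivalent to the endomorphism algebra of one of the complexes $\bar T$ fixed in 4.1. Lift the inverse tilting complex from $\bar\Lambda$ to $\Lambda$, and let $\Gamma$ be its endomorphism algebra. Then $\Gamma$ is a symmetric $\O$-algebra derived equivalent to $\Lambda$, and $\bar\Gamma\cong\bar B_0$. Together with $Y$, the derived equivalence gives a stable equivalence of Morita type from $\Gamma$ to $B_0$. By Lemma 4.2 we obtain a derived equivalence $\Theta$ from $\Lambda$ to $B_0$ which induces the stable equivalence $S\otimes_\O{\rm Hom}_\Lambda(Y,-)$, for some endotrivial lattice $S$.

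Up to multiplicities of summands, $\Theta(\Lambda)$ lifts the image of $\bar T$ under a Morita self-equivalence of $\bar B_0$. Two-term tilting complexes are determined by the classes of their summands in the Grothendieck group \cite[Theorem 5.5]{AIR}. So this image depends only on the induced permutation of the simple modules. By the Cartan matrix, that permutation is trivial unless $\ell=3$ and it interchanges the two non-trivial simple modules. The interchange is induced by conjugation in ${\rm PGL}_2(q)$, which is defined over $\O$. Since lifts of tilting complexes are unique, $\Lambda$ is Morita equivalent to the order defined by $\bar T$.

Using Lemma 2.6, choose $\chi_i\in\pm\Irr(G,b)$ whose associated signed character $\tilde\chi_i$ of $\Lambda$ is sent to $\psi_i$ by $\Theta$. Let $1\neq u\in{\cal R}_1$. Then $\la u\ra\in{\cal Q}$; take $j\in\delta_{\la u\ra}$. Projective characters vanish at $u$. So Lemma 3.3 shows that $\psi_i(u)$ equals $\tilde\chi_i(uj)$ times a scalar independent of $i$. By Lemma 3.2, $\tilde\chi_i(u)$ equals $\tilde\chi_i(uj)$ times the multiplicity of $\delta_{\la u\ra}$. On the other hand $e_u$ is nilpotent, so $\tilde\chi_i(u)$ equals $d^u_{\chi_i}$ times a scalar independent of $i$. As $(\psi_i(u))_i\neq0$, the last assertion follows.

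\bigskip\bigskip\noindent{\bf 5. The $\ast$-structure and central units}

\bigskip In this section we pass from the coset $D$ to the other cosets of $D$ in $P$, and then determine $\tilde A$ as an algebra over $\Lambda$ (see Proposition 5.5).

\medskip\noindent{\bf 5.1.}\quad For $u\in{\cal R}_x$ consider the $I\times I$ matrix
$$\pi_u=|C|\,\Big((\chi_i^{(u)},\chi_{i'}^{(u)})_G\Big)_{i,i'}.$$
By the orthogonality relations and Lemma 2.6, the matrices $\pi_u$, $u\in{\cal R}_x$, are pairwise orthogonal hermitian projections with sum $1$. The image of $\pi_u$ is spanned by the columns of generalized decomposition numbers of the $\chi_i$ at $(u,e_u)$. In particular $\pi_u$ has rank $1$ if $e_u$ is nilpotent. By Proposition 4.3 and 2.4.1, we have $\im\pi_{r^j}=\la w_j\ra$ for $0<j\leq N$, and
$$\im\pi_1=\la w_0,a,a'\ra\ \mbox{ if }\ell=3,\qquad \im\pi_1=\la w_0,a+a'\ra,\ \ \im\pi_t=\la a-a'\ra\ \mbox{ if }\ell=2.$$

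For an $\F$-stable generalized character $\mu$ of $P$, set
$$M_\mu(x)=\sum_{u\in{\cal R}_x}\mu(u)\pi_u.$$
Each entry of $M_\mu$ is a generalized character of $C$. Indeed, the coefficient of $\lambda$ in the $(i,i')$-entry is $(\mu\ast\chi_i,\lambda\ast\chi_{i'})_G$. Replacing each $\chi_i$ by $\lambda_i\ast\chi_i$ multiplies this entry by $\lambda_i\lambda_{i'}^{-1}$.

Consider the tree with vertex set $I$ obtained from the path $1,\ldots,N-1$ by joining $0^\pm$ to $1$ and $N^\pm$ to $N-1$. Let $T$ be its adjacency matrix, which has $2N+4$ non-zero entries. Let $J$ be the permutation matrix of the symmetry $h\mapsto N-h$, $0^\pm\leftrightarrow N^\pm$. We have
$$Tw_j=2\cos(\pi j/N)w_j,\quad Ta=Ta'=0,\quad Jw_j=(-1)^jw_j,\quad Ja=a'.$$

\bigskip\noindent{\bf Lemma 5.2.}\quad {\it Let $Z$ be a hermitian matrix supported on the rows and columns $0^\pm,N^\pm$. If all eigenvalues of $T+Z$ lie in $[-2,2]$, then every row of $Z$ has sum $0$.}

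\medskip\noindent{\it Proof.}\quad Since $N$ is even, both $w_0$ and $w_N$ have coordinate $1$ at $0^\pm$ and $N^\pm$. So $(Zw_0,w_0)=(Zw_N,w_N)$. The first number is at most $0$, because $Tw_0=2w_0$. The second is at least $0$, because $Tw_N=-2w_N$. Hence both vanish. Then $w_0$ is an eigenvector of $T+Z$ for the eigenvalue $2$, and $Zw_0=0$.

\bigskip\noindent{\bf Proposition 5.3.}\quad {\it The $\chi_i$ can be chosen and labelled so that the following hold.

\smallskip\noindent{\bf 5.3.1.}\quad If $\eta(x)=1$, then $\pi_{dx}=\pi_d$ for all $d\in{\cal R}_1$.

\smallskip\noindent{\bf 5.3.2.}\quad If $\eta(x)=-1$, then $\im\pi_x=\la w_0,a+a'\ra$, $\im\pi_{zx}=\la w_N,a-a'\ra$, and $\im\pi_{r^jx}=\la w_j\ra$ for $0<j<N$.}

\medskip\noindent{\it Proof.}\quad Set $C_0=\ker\eta$ and
$$\mu=\rho+\epsilon-1-(1-\eta)\epsilon_t,\qquad \nu=1+\epsilon_s+\epsilon_t-\epsilon.$$
Beyond conjugacy in $P$, the $\F$-conjugacy of elements is generated by $sx\sim zx$ and, when $\ell=3$, by $tx\sim zx$ for $x\in C_0$ and $tx\sim x$ for $x\notin C_0$. It follows that $\mu$ and $\nu$ are $\F$-stable.

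Let $x\in C_0$. Then $\mu(r^jx)=2\cos(\pi j/N)$ and $\mu(tx)=-2$. So the eigenvalues of $M_\mu(x)$ are the numbers $2\cos(\pi j/N)$ with $0<j<N$, together with four numbers $\pm2$. In particular the trace of $M_\mu(x)^2$ is $2N+12$. By 5.1,
$$M_\mu(1)=T+aa^{\sf T}+a'a'^{\sf T}\ \mbox{ if }\ell=3,\qquad M_\mu(1)=T+aa'^{\sf T}+a'a^{\sf T}\ \mbox{ if }\ell=2.$$
This matrix has $2N+12$ non-zero entries, all equal to $\pm1$. The squared norms of the entries of $M_\mu$, as generalized characters of $C_0$, add up to $2N+12$. So on $C_0$ each entry equals its value at $1$ times a linear character. Since $T$ is the adjacency matrix of a tree, we can replace the $\chi_i$ by suitable $\lambda_i\ast\chi_i$ so that $M_\mu(x)=T+Z(x)$ for all $x\in C_0$. Here $Z(x)$ has the same support as $Z(1)$, and its non-zero entries have absolute value $1$.

If $\ell=3$, Lemma 5.2 gives $Z(x)=\pm aa^{\sf T}\pm a'a'^{\sf T}$. The eigenvalue $-2$ of $M_\mu(x)$ is simple, and $w_N$ is an eigenvector for it. So both signs are $+$. As $\mu$ separates the elements of ${\cal R}_x$, 5.3.1 follows.

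If $\ell=2$, Lemma 5.2 gives $Z(x)=\beta aa'^{\sf T}+\bar\beta a'a^{\sf T}$ with $|\beta|=1$. So $\im\pi_x=\la w_0,\beta a+a'\ra$. In this case $\epsilon_t$ is $\F$-stable, $M_{\epsilon_t}(x)$ is unitary, and $M_{\epsilon_t}(1)=J$. Counting norms as before, we see that $M_{\epsilon_t}(x)$ has the same support as $J$. It fixes $w_0$, so it equals $J$. It also fixes $\beta a+a'$, so $\beta=1$. As $\mu$ and $\epsilon_t$ together separate the elements of ${\cal R}_x$, 5.3.1 follows again.

Now assume that $\eta\neq1$, so that $\ell=3$. We have $\nu(r^jx)=2(-1)^j$. By 5.3.1, $M_{\mu+\nu}$ is constant on $C_0$, with value
$$M_\mu(1)+2J+(a-a')(a-a')^{\sf T}\equiv T+aa'^{\sf T}+a'a^{\sf T}\pmod 2.$$
A generalized character of $C$ with constant value $c$ on $C_0$ has the form $c+(1-\eta)\theta$, where $\theta$ is a generalized character. On the coset $C\setminus C_0$ it equals $c+2\theta$. The linear characters of $C$, taken one from each pair $\{\lambda,\eta\lambda\}$, are orthonormal on this coset. So if $c$ is odd, the mean of $|c+2\theta|^2$ over the coset is at least $1$, with equality only when $c+2\theta$ is the constant $\pm1$ there.

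For $x\notin C_0$ we have $(\mu+\nu)(r^jx)=2\cos(\pi j/N)$ for $0\leq j\leq N$. So the trace of $M_{\mu+\nu}(x)^2$ is again $2N+12$. It follows that $M_{\mu+\nu}(x)$ is independent of $x\notin C_0$, has the same support as $T+aa'^{\sf T}+a'a^{\sf T}$, and has entries $0,\pm1$. Replacing some of the $\chi_i$ by $\eta\ast\chi_i$, we make the entries on the tree equal to $1$. By Lemma 5.2,
$$M_{\mu+\nu}(x)=T\pm(aa'^{\sf T}+a'a^{\sf T}).$$
Interchanging the labels $N^+$ and $N^-$ if necessary, we make the sign $+$. Neither change affects 5.1 or 5.3.1. The eigenspaces of this matrix give 5.3.2.

\medskip\noindent{\bf 5.4.}\quad For $x\in C$ and $f\in\K^I$, let $f_x$ be the element of $Z(\K Gb)$ which acts as $\lambda(x)f_i$ on $\pm\lambda\ast\chi_i$. By the proof of Lemma 2.6, its image in $\K\otimes_\O\tilde A$ is homogeneous of degree $x$. Set $\sigma=(|C|\chi_i(1)/|G|)_i\in\K^I$. We write $\sigma\cdot y$ for the standard bilinear form and $fy$ for the coordinatewise product.

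The coefficient of $g^{-1}$ in $f_x$ is $|G|^{-1}\sum_{i,\lambda}\lambda(x)f_i\,\chi_i(1)\,(\lambda\ast\chi_i)(g)$. Summing over $\lambda$, we find that it equals $\sum_u\sigma\cdot(fy_u)$, where $u$ runs over ${\cal R}_{x^{-1}}$ and $y_u=(\chi_i^{(u)}(g))_i\in\O^I\cap\im\pi_u$. Hence

\smallskip\noindent{\bf 5.4.1.}\quad {\it $f_x$ lies in $\O Gb$ if $\sigma\cdot(fy)\in\O$ for all $u\in{\cal R}_{x^{-1}}$ and all $y\in\O^I\cap\im\pi_u$.}

\smallskip\noindent The lattice $\O^I\cap\im\pi_1$ is spanned by the columns of the decomposition matrix, since the decomposition map is surjective. If $y$ is the column belonging to a primitive idempotent $j$, then $\sigma\cdot(fy)$ is the coefficient of $1$ in $f_1j$. Hence

\smallskip\noindent{\bf 5.4.2.}\quad {\it if $f_1\in\O Gb$, then $\sigma\cdot(fy)\in\O$ for all $y\in\O^I\cap\im\pi_1$.}

\smallskip\noindent This applies in particular to $f=(1,\ldots,1)$. Note also that $\sigma\in\im\pi_1$.

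Suppose that $\ell=3$, and set $\kappa_0=\sigma\cdot w_0$, $\kappa=\sigma\cdot a$ and $\kappa'=\sigma\cdot a'$. The lattice $\O^I\cap\im\pi_1$ is spanned by $a$, $a'$ and $\frac12(w_0+a+a')$. Therefore
$$\kappa,\ \kappa',\ \tfrac12(\kappa_0+\kappa+\kappa')\in\O,\qquad \sigma=\frac{\kappa_0}{4N}w_0+\frac\kappa2a+\frac{\kappa'}2a'.\leqno 5.4.3$$
In particular $2N\sigma_i\equiv\kappa_0/2$ modulo $\O$ for $i=0^\pm,N^\pm$. The only integral vectors of squared length $2$ in $\im\pi_1$ are $\pm a$ and $\pm a'$. So $\{0^+,0^-\}$ and $\{N^+,N^-\}$ label the two pairs of characters of $\Lambda$ mentioned in the introduction.

\bigskip\noindent{\bf Proposition 5.5.}\quad {\it If $\ell=2$, then $\tilde A\cong\Lambda\otimes_\O\O C$. If $\ell=3$, then $\tilde A\cong\Lambda^\eta[C]$, for any choice of one character from each of the two pairs.}

\medskip\noindent{\it Proof.}\quad If $\eta(x)=1$, set $\hat x=(1,\ldots,1)_x$. By 5.3.1, 5.4.1 and 5.4.2, this element lies in $\O Gb$, because $\sigma$ is orthogonal to $\im\pi_d$ for $1\neq d\in{\cal R}_1$.

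If $\eta(x)=-1$, set $\hat x=v_x$, where $v\in\K^I$ has coordinate $1+2N$ at $0^+$ and $N^+$, and coordinate $1$ elsewhere. For $y\in\O^I$ we have
$$\sigma\cdot(vy)\equiv\sigma\cdot y+\tfrac12(y_{0^+}+y_{N^+})\kappa_0\pmod\O.$$
By 5.3.2, the lattices to be tested in 5.4.1 are spanned by the vectors
$$w_j\ \ (0<j<N),\qquad \tfrac12\big(w_0\pm(a+a')\big),\qquad \tfrac12\big(w_N\pm(a-a')\big).$$
For vectors of the first two kinds, $\sigma\cdot y\in\O$ and $y_{0^+}+y_{N^+}$ is even. For the last kind, the right hand side is $\frac12(\kappa_0\pm(\kappa-\kappa'))$, which lies in $\O$ by 5.4.3. So $\hat x\in\O Gb$ in this case too.

The elements $\hat x$ are units of $Z(\O Gb)$, and their images in $\tilde A$ lie in $\Lambda x$. Hence $\tilde A=\bigoplus_x\Lambda\hat x$, and the $\hat x$ multiply as in the introduction.

It remains to consider the other choices of characters when $\ell=3$. Let
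$$f=\Big(1+2N,\ (1+2N)^{-1};\ \big((-1)^h\big)_{0<h<N};\ 1,1\Big).$$
For $y\in\O^I$, let $y'$ be obtained by multiplying the coordinates $y_h$, $0<h<N$, by $(-1)^h$. Then $w_j'=w_{N-j}$, the vectors $a$ and $a'$ are unchanged, and
$$\sigma\cdot(fy)\equiv\sigma\cdot y'+\tfrac12(y_{0^+}-y_{0^-})\kappa_0\pmod\O.$$
By 5.4.3 this lies in $\O$ when $y$ is $a$, $a'$, $\frac12(w_0+a+a')$ or some $w_j$. So $f_1$ gives a unit of $Z(\Lambda)$. Replacing $\hat x$ by $f_1^{-1}\hat x$ whenever $\eta(x)=-1$ changes $v^2$ into the element defined by $0^-$ and $N^+$. The labels $N^+$ and $N^-$ are interchanged in the same way.

\bigskip\bigskip\noindent{\bf 6. Proof of the Theorem}

\bigskip We first recover the kernel of $\eta$ from the centre. For a commutative $\O$-order $Z$ in a product of copies of $\K$, denote by ${\cal T}(Z)$ the group of its units of $2$-power order. This group is finite, since $\K$ contains only finitely many roots of unity of $2$-power order.

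\bigskip\noindent{\bf Lemma 6.1.}\quad {\it If $\ell=3$, then ${\cal T}(Z(\O Gb))\cong{\cal T}(Z(B_0))\times\ker\eta$.}

\medskip\noindent{\it Proof.}\quad We identify $Z(\O Gb)$ with $Z(\tilde A)=\bigoplus_xZ(\Lambda)\hat x$, and we note that $Z(\Lambda)\cong Z(B_0)$. Let $y=\sum_xy_x$ be a unit of $2$-power order, written as a sum of homogeneous elements. Let $\omega_i$ be the central character of $\pm\chi_i$. The element $\sum_x\omega_i(y_x)x$ of $\O C$ has $2$-power order. Its coefficients are algebraic integers and are averages of roots of unity, so only one of them is non-zero. Since $Z(\tilde A)$ is local, its position $x$ does not depend on $i$. Thus $y$ is homogeneous.

The elements $\hat x$ with $\eta(x)=1$ form a group isomorphic to $\ker\eta$. So it remains to exclude that $\eta(x)=-1$. In that case $\hat xy^{-1}=f_1\in\O Gb$, where each $f_i$ is $v_i$ times a root of unity of $2$-power order. By 5.4.2, applied to the vector $a$, we have $(f_{0^+}-f_{0^-})\sigma_{0^+}\in\O$. The block has a character of height zero, so some $4N\sigma_i$ is a unit. By 5.4.3, $\kappa_0$ and $4N\sigma_{0^+}$ are then units. Hence $f_{0^+}\equiv f_{0^-}$ modulo $4N$, and there is a root of unity $\zeta$ of $2$-power order with $\zeta\equiv1+2N$ modulo $4N$. But then $\zeta\equiv1$ modulo $4$, which forces $\zeta=1$. This is a contradiction.

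\bigskip\noindent{\bf 6.2.}\quad Proof of {\bf Theorem} and {\bf Corollary}

\medskip If $\ell=1$, then $\O Gb$ is Morita equivalent to $\O P$ by \cite{P1}. If $\ell\geq2$, it is Morita equivalent to $\tilde A$, and Propositions 4.3 and 5.5 give the list in the Corollary. In particular $\O Gb$ has $\ell$ simple modules.

The algebra $\tilde A$ has the form $\Lambda\otimes_{Z(\Lambda)}Z'$, where $Z'=Z(\tilde A)$ is free over $Z(\Lambda)$. So a tilting complex over $\Lambda$ with endomorphism algebra $B_0$ induces a tilting complex over $\tilde A$ with endomorphism algebra $B_0\otimes_{Z(B_0)}Z'$. Here the centres are identified through the derived equivalence. That equivalence preserves virtual projective characters, so when $\ell=3$ it preserves the two pairs of characters. Therefore $\O Gb$ is derived equivalent to $B_0\otimes_\O\O C$ if $\ell=2$, and to $B_0^\eta[C]$ if $\ell=3$.

Thus $\ell$ and the isomorphism type of the pair $(C,\eta)$ determine the derived equivalence class. By Lemma 2.2 they also determine $\F$. The isomorphism type of $C$ is determined by $P$. If $\eta\neq1$, we can decompose $C$ into cyclic factors so that $\eta$ is non-trivial on exactly one of them. So the pair $(C,\eta)$ is determined by the isomorphism types of $C$ and $\ker\eta$.

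Now $\F$ has $\ell-1$ classes of essential subgroups, and its centre is $\ker\eta$ when $\ell=3$. Hence blocks with isomorphic fusion systems are derived equivalent. Conversely, a derived equivalence preserves the number of simple modules and the centre. By Lemma 6.1 it preserves $\ell$ and the isomorphism type of $\ker\eta$. The Theorem is proved.

Finally let $C=\mathbb Z_{2^m}$ with $m\geq1$. Then $\Aut(P)$ is a $2$-group \cite[Lemma 2.1]{S}, so every block with defect group $P$ has trivial inertial quotient. There are two choices for $\eta$. This gives four fusion systems, all of which occur by 6.3 below, and $1+2+3+3=9$ algebras. These algebras are distinguished by their Cartan matrices and by Lemma 6.1.

\bigskip\noindent{\bf 6.3.}\quad We finish with examples. By the results above, applied with $C=1$, and by the Cartan matrices in \cite{Er}, the orders $\Lambda_{2A}$ and $\Lambda_{3A}$ are Morita equivalent to principal block algebras of ${\rm PGL}_2(q')$ and ${\rm PSL}_2(q')$, for suitable $q'\equiv1\pmod4$. The orders $\Lambda_{2B}$ and $\Lambda_{3K}$ come from the groups in 2.4, and for $n=3$ the order $\Lambda_{3B}$ comes from $A_7$. Direct products with $C$ give the corresponding algebras with $\eta=1$.

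Let $\eta\neq1$. Take $H={\rm PSL}_2(q_0^2)$, where the $2$-part of $q_0^2-1$ is $2^n$, or take $H=A_7$ if $n=3$. Let $C$ act on $H$ through $\eta$, by the field automorphism of order $2$ or by a transposition respectively. The fixed subgroup is ${\rm PGL}_2(q_0)$ or $S_5$. It contains a Sylow $2$-subgroup of $H$, and it induces an automorphism of order $3$ on only one of the two classes of four-subgroups. So the principal block of $H\rtimes C$ has defect group $P$ and the fusion system with $\ell=3$ and the given $\eta$. Its Cartan matrix is $|C|$ times that of the principal block of $H$. Hence it is Morita equivalent to $\Lambda_{3A}^\eta[C]$ or to $\Lambda_{3B}^\eta[C]$ respectively.

Applying Proposition 5.5 to the first of these blocks, and transporting centres along derived equivalences, we also obtain the assertions made in the definition of $\Lambda^\eta[C]$ for all three orders $\Lambda_{3A}$, $\Lambda_{3B}$ and $\Lambda_{3K}$.

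\end{document}
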